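\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\er}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zbar}{\bar z}
\newcommand{\op}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp error bounds for polynomials of almost normal elements in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
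\maketitle

\begin{abstract}
Let $a$ be a contraction with $\|[a,a^*]\|\le\delta$ whose spectrum is confined by finitely many resolvent bounds to a disk with holes $S$. Filonov and Kachkovskiy proved that $\|p(a,a^*)\|\le\max_S|p|+\er+C(p,\er)\delta$ for every polynomial $p$ and every $\er>0$. We find the exact order of the error for every $S$ with nonempty interior. It is $\delta$ if $S$ has no corners, and $\delta\log\log(1/\delta)$ otherwise. The constant is bounded by a weighted sum of the coefficients of $p$. The resolvent of $p(a,a^*)$ obeys the same dichotomy.

{\it 2020 Mathematics Subject Classification:} 47A60, 46L05, 47A63.

{\it Keywords:} self-commutator, functional calculus, G\aa rding inequality, triangular truncation, pseudospectrum.
\end{abstract}

\section{Introduction}
For a normal element $a$ of a unital $C^*$-algebra and a continuous function $f$, the spectral theorem gives
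\begin{equation}\label{normal}
\|f(a)\|=\max_{\sigma(a)}|f|,\qquad \|(f(a)-\mu)^{-1}\|=\frac1{\dist(\mu,f(\sigma(a)))}.
\end{equation}
In this paper we determine how accurately the corresponding upper bounds survive when $a$ is only almost normal. We work in the setting of Filonov and Kachkovskiy \cite{FK}. Thus
\begin{equation}\label{h1}
\|a\|\le1,\qquad \|[a,a^*]\|\le\delta,\qquad 0<\delta\le1,
\end{equation}
and, for given $\lambda_j\in\C$ and $R_j>0$,
\begin{equation}\label{h2}
\|(a-\lambda_j)^{-1}\|\le R_j^{-1},\qquad j=1,\dots,m-1.
\end{equation}
The role of the spectrum is played by the set
\begin{equation}\label{S}
\begin{gathered}
S=\{z\in\C\colon g_j(z)\ge0,\ j=0,\dots,m-1\}\supset\sigma(a),\\
g_0(z)=1-|z|^2,\qquad g_j(z)=|z-\lambda_j|^2-R_j^2\quad(j\ge1).
\end{gathered}
\end{equation}
We assume that $S\ne\varnothing$, that the pairs $(\lambda_j,R_j)$ are distinct, and that $R_j<1+|\lambda_j|$. The last condition costs nothing: if it fails, then $(a-\lambda_j)/R_j$ and its inverse are contractions, so $a$ is normal. For $p=\sum p_{kl}z^k\zbar^l$ we put $p(a,a^*)=\sum p_{kl}a^k(a^*)^l$.

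Three estimates were proved in \cite[Theorems 1.1--1.3]{FK}. If there are no holes, then $\|p(a,a^*)\|\le\max_S|p|+C(p)\delta$; the proof gives no bound for $C(p)$. For general $S$ and every $\er>0$,
\begin{equation}\label{old}
\|p(a,a^*)\|\le\max_S|p|+\er+C(p,\er)\delta .
\end{equation}
Finally, if $\dist(\mu,p(S))\ge\ka$ and $\delta$ is small, then the norm of $(p(a,a^*)-\mu)^{-1}$ is at most $\ka^{-1}+\er+C(p,\ka,\er)\delta$. One would like to take $\er=0$. Whether this is possible turns out to depend on the shape of $S$.

We call a point of $S$ a {\it corner} if it is not isolated in $S$ and two of the circles $\{g_j=0\}$ cross transversally at it. Tangencies, multiple intersections and isolated points are all allowed. Let
$$
\omega_S(\delta)=\begin{cases}\delta&\text{if $S$ has no corners,}\\ \delta\log\log(16/\delta)&\text{if $S$ has a corner,}\end{cases}
\qquad
\|p\|_*=\sum_{k,l}(1+k+l)^\nu|p_{kl}|.
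$$
Here $\nu$ is a sufficiently large absolute constant, which we do not try to optimize. By $C_S$ we denote constants depending only on the numbers $\lambda_j$ and $R_j$.

\begin{theorem}\label{T1}
There is a constant $C_S$ such that
$$
\|p(a,a^*)\|\le\max_S|p|+C_S\|p\|_*\,\omega_S(\delta)
$$
for all polynomials $p$ and all $a$ satisfying \eqref{h1} and \eqref{h2}.
\end{theorem}

The second formula in \eqref{normal} has the following counterpart.

\begin{theorem}\label{T2}
There is a constant $C_S$ with the following property. Let $a$ satisfy \eqref{h1} and \eqref{h2}, let $\dist(\mu,p(S))\ge\ka>0$, and put
$$
\Delta=C_S\|p\|_*\left(1+\ka^{-1}\|p\|_*\right)\omega_S(\delta).
$$
If $\Delta<\ka$, then $p(a,a^*)-\mu$ is invertible and $\|(p(a,a^*)-\mu)^{-1}\|\le(\ka-\Delta)^{-1}$.
\end{theorem}

In both theorems the order $\omega_S(\delta)$ is optimal, already for matrices and one fixed polynomial.

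\begin{theorem}\label{T3}
Let $S$ have nonempty interior (this is so whenever $S$ has a corner). There are $c>0$ and a real-valued polynomial $p$ with $1\in p(S)\subset[0,1]$ such that, for every small $\delta$, some matrix $a$ satisfies \eqref{h1} and \eqref{h2} while $p(a,a^*)$ has an eigenvalue not less than $1+c\,\omega_S(\delta)$.
\end{theorem}

For these matrices, fixed $\ka$, $\mu=1+\ka$ and small $\delta$, the norm of the resolvent is at least $(\ka-c\,\omega_S(\delta))^{-1}$. Hence {\it the estimates of \cite{FK} hold with $\er=0$ if and only if $S$ has no corners}.

Another way to study $p(a,a^*)$ is to replace $a$ by a nearby normal element. For matrices this is possible by Lin's theorem \cite{L}. Kachkovskiy and Safarov \cite{KS} showed that the distance is $O(\delta^{1/2})$, also in algebras of real rank zero under an index condition. The exponent $1/2$ is sharp, so this approach does not reach the order $\omega_S(\delta)$.

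The method of \cite{FK} is algebraic and rests on the representations of positive polynomials due to Putinar \cite{Put} and Scheiderer \cite{Sch}. Polynomials that are merely non-negative on a planar set can often be represented as well, if products of the $g_j$ are admitted; see \cite{Sch} for transversal boundary curves and \cite{CKM} for tangent ones. For a single polynomial and pairwise disjoint circles this suggests an algebraic way to remove $\er$, but without control of the constant. It was shown in \cite{FK} that the product $g_ig_j$ has, in general, no representation of Putinar's type. The proof of Theorem \ref{T3} shows that at a corner the operator inequality itself fails for this product.

Our proofs are analytic. They rest on an inequality of sharp G\aa rding type for two almost commuting self-adjoint operators (Theorem \ref{G}), in which nothing is assumed about iterated commutators. Near the smooth part of $\partial S$ we use the decomposition of non-negative functions due to Fefferman and Phong \cite{FP}. Near a corner there are about $\log(1/\delta)$ relevant dyadic scales, and putting them together costs the logarithm of their number, as in the estimate for triangular truncation \cite{KP}. The example in Theorem \ref{T3} combines a lacunary diagonal matrix with the Hilbert matrix, a device familiar from counterexamples on commutators such as McIntosh's \cite{Mc}.

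\section{Proofs of the main results}
Here we deduce Theorems \ref{T1} and \ref{T2} from Theorem \ref{G}. That theorem and Theorem \ref{T3} are proved in Section 3. We represent the algebra faithfully on a Hilbert space.

\subsection{Functions of two self-adjoint operators}
All functions below are smooth, and $\|f\|_n=\max_{|\alpha|\le n}\sup|\partial^\alpha f|$. Let $X,Y$ be bounded self-adjoint operators. We use the standard ordered calculus (see, for example, \cite{AP}). For a compactly supported $f(x,y)=\iint\hat f(\xi,\eta)e^{i\xi x+i\eta y}d\xi\,d\eta$ put
\begin{equation}\label{calc}
f(X,Y)=\iint\hat f(\xi,\eta)e^{i\xi X}e^{i\eta Y}d\xi\,d\eta=\int\tilde f(X,\eta)e^{i\eta Y}d\eta,
\end{equation}
where $\tilde f$ is the Fourier transform in $y$ alone. The last formula and its analogue in $x$ show that $(u(x)fv(y))(X,Y)=u(X)f(X,Y)v(Y)$, and that $f(X,Y)=0$ if $f$ vanishes on $\sigma(X)\times\R$ or on $\R\times\sigma(Y)$. Using cutoffs, we can therefore define $f(X,Y)$ for any $f$ given near a rectangle containing $\sigma(X)\times\sigma(Y)$. The calculus respects affine changes of each variable. For real $f$ we write
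$$
\op f=\re f(X,Y),
$$
and $\op f'$ denotes the same expression for a pair $X',Y'$.

The inequality $\|[e^{i\xi X},Z]\|\le|\xi|\,\|[X,Z]\|$ implies
\begin{equation}\label{comm}
\|[u(X),Z]\|\le\|\widehat{u'}\|_{L^1}\|[X,Z]\|\le C(\|u'\|_{L^2}+\|u''\|_{L^2})\|[X,Z]\|.
\end{equation}

\begin{lemma}\label{L:calc}
Let $\|[X,Y]\|\le\delta$. Assume either that $f,g$ are supported in squares of side $B$, or that the self-adjoint operators $X,Y,X_1,Y_1$ have norms at most $B$. Then, with $C=C(B)$,
\begin{gather}
\begin{gathered}
\|f(X,Y)\|\le C\|f\|_3,\\
\|f(X,Y)-f(X_1,Y_1)\|\le C\|f\|_3(\|X-X_1\|+\|Y-Y_1\|),
\end{gathered}\label{lip}\\[1ex]
\begin{gathered}
\|f(X,Y)^*-\bar f(X,Y)\|+\|[X,f(X,Y)]\|\le C\delta\|f\|_3,\\
\|f(X,Y)g(X,Y)-(fg)(X,Y)\|\le C\delta\|f\|_3\|g\|_3 .
\end{gathered}\label{mult}
\end{gather}
In the second case, let $\Psi=(\psi_1,\psi_2)\colon\R^2\to\R^2$, $X'=\op{\psi_1}$ and $Y'=\op{\psi_2}$. Then, with $C=C(B,\Psi)$,
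\begin{equation}\label{chain}
\|[X',Y']\|\le C\delta,\qquad\|f(X',Y')-(f\circ\Psi)(X,Y)\|\le C\delta\|f\|_9 .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying by cutoffs, we may assume that the supports have bounded size. Then $\iint(1+|\xi|+|\eta|)^n|\hat f|\le C\|f\|_{n+2}$ by Plancherel's theorem. Now \eqref{lip} and \eqref{mult} follow from \eqref{calc} and the inequalities $\|e^{i\xi X}-e^{i\xi X_1}\|\le|\xi|\|X-X_1\|$, $\|[X,e^{i\eta Y}]\|\le|\eta|\delta$ and $\|[e^{i\xi X},e^{i\eta Y}]\|\le|\xi\eta|\delta$.

The first part of \eqref{chain} follows from \eqref{mult}. Put $U_j(\xi)=e^{i\xi\psi_j}(X,Y)$. By \eqref{mult}, $U_j'=i\op{\psi_j}U_j+O(\delta(1+|\xi|)^3)$, whence $U_j(\xi)=e^{i\xi\op{\psi_j}}+O(\delta(1+|\xi|)^4)$. Therefore
$$
e^{i\xi X'}e^{i\eta Y'}=e^{i\xi\psi_1+i\eta\psi_2}(X,Y)+O\left(\delta(1+|\xi|+|\eta|)^7\right),
$$
and we integrate this against $\hat f$.
\end{proof}

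For real $u,g$, the lemma gives $\op{u^2g}=\op u\op g\op u+O(\delta\|u\|_3^2\|g\|_3)$. Hence, for $\er\ge0$,
\begin{equation}\label{module}
\op g\ge-\er\quad\Longrightarrow\quad\op{u^2g}\ge-C\|u\|_3^2(\er+\delta\|g\|_3).
\end{equation}
This is a smooth version of \cite[Lemma 2.2]{FK}. Our main tool is the following statement, in which $z=x+iy$.

\begin{theorem}\label{G}
There is an absolute constant $N\ge3$ with the following property. If $\|[X,Y]\|\le\delta\le1$ and $\op{g_j}\ge0$ for the functions $g_j$ from \eqref{S}, then every real $f$ satisfies
$$
\op f\ge\min_Sf-C_S\|f\|_N\,\omega_S(\delta).
$$
\end{theorem}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
We take $\nu=9N$. Let $a=X+iY$ satisfy \eqref{h1} and \eqref{h2}. Then $\|[X,Y]\|\le\delta$. Also $\op{g_j}\ge0$, because $\op{|z-\lambda|^2}=\frac12(bb^*+b^*b)$ for $b=a-\lambda$. Applying Theorem \ref{G} to $\pm\re f$ and $\pm\im f$ and using \eqref{mult}, we get
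\begin{equation}\label{vanish}
f|_S=0\quad\Longrightarrow\quad\|f(X,Y)\|\le C_S\|f\|_N\,\omega_S(\delta).
\end{equation}
This also holds with $S$ replaced by the closed unit disk $\mathbb D$, for which $\omega_{\mathbb D}(\delta)=\delta$.

Fix a linear extension operator $\mathcal E$ from $C^\infty(\mathbb D)$ to functions supported in $2\mathbb D$ which is bounded in every $C^n$ norm \cite{Se}.

\begin{lemma}\label{L:poly}
We have $\|\mathcal Ep\|_\nu\le C\|p\|_*$ and $\|p(a,a^*)-(\mathcal Ep)(X,Y)\|\le C\delta\|p\|_*$.
\end{lemma}

\begin{proof}
The functions $f_{kl}=\mathcal E(z^k\zbar^l)$ satisfy $\|f_{kl}\|_n\le C_n(1+k+l)^n$, which gives the first bound. Since $f_{k+1,l}-zf_{kl}$ vanishes on $\mathbb D$, \eqref{vanish} and \eqref{mult} yield
$$
f_{k+1,l}(X,Y)=af_{kl}(X,Y)+O\left(\delta(2+k+l)^N\right).
$$
Likewise $f_{0,l+1}(X,Y)=a^*f_{0l}(X,Y)+O(\delta(2+l)^N)$ and $f_{00}(X,Y)=1+O(\delta)$. As $\|a\|\le1$, the errors add up, and $f_{kl}(X,Y)=a^k(a^*)^l+O(\delta(1+k+l)^{N+1})$.
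\end{proof}

The next lemma is needed only to make Theorem \ref{T1} linear in $p$.

\begin{lemma}\label{L:small}
Let $\|f\|_{9N}\le1$ and $M=\max_S|f|$. There is a function $f_1$ with $f_1=f$ on $S$ and $\|f_1\|_N\le C_SM^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $M>0$. Let $S'$ be the set of non-isolated points of $S$. The local description of $S$ in Lemma \ref{L:geom} below and compactness show that $S\setminus S'$ is finite. They also show that, for $z\in S'$ and $0<\rho\le1$, the set $S$ contains a disk of radius $c_S\rho^2$ whose centre $w$ satisfies $|w-z|\le\rho$.

Suppose first that $\|f\|_{3n}\le1$, and put $\rho=M^{1/(6n)}$. The Taylor polynomial of $f$ at $w$ of degree $3n-1$ is $O(\rho^{6n})$ on the above disk. Hence $|\partial^\beta f(w)|\le C\rho^{6n-2|\beta|}$ for $|\beta|<3n$. By Taylor's formula, $|\partial^\alpha f|\le C\rho^{3n-|\alpha|}$ for $|\alpha|\le n$ in the $\rho$-neighbourhood of $S'$. Multiply $f$ by a cutoff which is supported in this neighbourhood, equals $1$ on $S'$ and has derivatives $O(\rho^{-|\alpha|})$. Then restore the values on $S\setminus S'$ by adding multiples of fixed bump functions. The result has $C^n$ norm at most $C\rho^{2n}=CM^{1/3}$.

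By homogeneity, every $f$ agrees on $S$ with a function of $C^n$ norm at most $CM^{1/3}\|f\|_{3n}^{2/3}$. Using this with $n=3N$ and then with $n=N$, we get the bound $CM^{5/9}\le CM^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\|p\|_*=1$ and $M=\max_S|p|$. Apply Lemma \ref{L:small} to a fixed multiple of $\mathcal Ep$. We get $f_1$ with $f_1=p$ on $S$ and $\|f_1\|_N\le CM^{1/2}$. Put $F=f_1(X,Y)$. By Lemma \ref{L:poly} and \eqref{vanish}, $\|p(a,a^*)-F\|\le C\omega_S(\delta)$. By \eqref{mult} and Theorem \ref{G} applied to $-|f_1|^2$,
$$
F^*F\le\op{|f_1|^2}+CM\delta\le M^2+C'M\omega_S(\delta)\le(M+C'\omega_S(\delta))^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\|p\|_*=1$. Since $\ka-\Delta$ increases with $\ka$, we may assume that $\ka=\dist(\mu,p(S))$. Then $|\mu|\le1+\ka$. Put $f=\mathcal Ep$ and $b=p(a,a^*)-\mu$. By Lemma \ref{L:poly} and \eqref{mult}, both $b^*b$ and $bb^*$ have the form
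$$
|\mu|^2+\op{|f|^2-2\re\bar\mu f}+O((1+\ka)\delta).
$$
By Theorem \ref{G}, both are bounded below by $\ka^2-C_S(1+\ka)\omega_S(\delta)=\ka(\ka-\Delta)\ge(\ka-\Delta)^2$.
\end{proof}

\subsection{Corollaries and remarks}
\begin{remark}
Theorem \ref{T2} says that the $(\ka-\Delta)$-pseudospectrum of $p(a,a^*)$ lies in the $\ka$-neighbourhood of $p(S)$.
\end{remark}

\begin{remark}
By Theorem \ref{T1}, the best constant $C(p,\er)$ in \eqref{old} is $O(\log\log(1/\er))$ as $\er\to0$. If $S$ has a corner, this order is attained: take $\delta=\er$ in Theorem \ref{T3}.
\end{remark}

\begin{remark}
The coefficients of $p$ must enter the estimates. Let $n=\deg p$ and $M=\max_{\mathbb D}|p|$, and suppose that $\|p(a,a^*)\|\le M+C(p)\delta$ whenever \eqref{h1} holds. Take $\delta=1$ and $a=\left(\begin{smallmatrix}z&\er\\0&w\end{smallmatrix}\right)$, where $\er=1/(n+1)$ and $|z|,|w|\le1-\er$. The upper right entry of $p(a,a^*)$ is $\er(p(z,\bar w)-p(w,\bar w))/(z-w)$. Cauchy's inequalities then give $|p_{kl}|\le e(2n+3)(M+C(p))$. So, for the best constant $C(p)$, the quantity $M+C(p)$ agrees with $\|p\|_*$ up to a factor polynomial in $n$.
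\end{remark}

The effect of a corner is seen most simply in the following statement.

\begin{prop}
If $A,B$ are positive contractions and $\|[A,B]\|\le\delta\le1$, then $AB+BA\ge-C\delta\log\log(16/\delta)$. The order of this bound is optimal as $\delta\to0$.
\end{prop}

\begin{proof}
Apply Proposition \ref{P:model} for the wedge to $X=A+B$, $Y=B$ and $f=y(x-y)$, multiplied by a cutoff. Optimality follows from Lemma \ref{L:example}.
\end{proof}

\section{Lower bounds for non-negative functions}
Throughout this section $f$ is real and normalized by $\|f\|_N\le1$. We call a function constructed from $f$ {\it controlled} if its derivatives, up to the order needed in the next step, are bounded independently of $f$, of the operators, and of all scale parameters. Each construction loses a fixed number of derivatives (in one place, half of them), and the depth to which constructions are nested is absolute. A finite absolute $N$ is therefore sufficient.

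\subsection{Reduction to five models}
A {\it model} is one of the following lists of {\it generators} $\gamma(x,y)$. The {\it model set} is the set where all the generators are non-negative.
\begin{center}
\begin{tabular}{lll}
model&generators&$\omega(\delta)$\\\hline
point&$x,\ -x,\ y,\ -y$&$\delta$\\
half-plane&$y$&$\delta$\\
cusp&$y,\ x^2-y$&$\delta$\\
wedge&$x,\ y,\ x-y$&$\delta\log\log(16/\delta)$\\
half-cusp&$x,\ y,\ x^2-y$&$\delta\log\log(16/\delta)$
\end{tabular}
\end{center}
We put $d=2$ for the cusp and the half-cusp, and $d=1$ otherwise.

\begin{prop}\label{P:model}
Let $\|X\|,\|Y\|\le B$, $\|[X,Y]\|\le\delta\le1$, and $\op\gamma\ge-\delta$ for all generators $\gamma$ of a model. If $f\ge0$ on the model set, then $\op f\ge-C(B)\omega(\delta)$.
\end{prop}

By \eqref{lip}, the conclusion is trivial when $\delta$ is bounded away from zero. Hence $\delta$ may be replaced by $C\delta$ in the hypotheses. For the point model we have $\|X\|,\|Y\|\le\delta$, and \eqref{lip} gives $\op f=f(0)+O(\delta)$. The other models are treated in Subsections \ref{s:half}--\ref{s:cusp}.

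\begin{defi}
Let $g_j$ be finitely many real functions and $\Sigma=\bigcap\{g_j\ge0\}$. This system {\it has a given model at} $z_0\in\Sigma$ if there are smooth coordinates $(s,t)$ near $z_0$ such that, near $z_0$,
\begin{enumerate}
\item the set $\Sigma$ is given by the inequalities $\gamma(s,t)\ge0$;
\item each $\gamma(s,t)$ is a sum of terms of the form $eg_j$ or $e$, with smooth functions $e>0$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{L:geom}
The system \eqref{S} has a model at every point $z_0\in S$. It is the wedge or the half-cusp if and only if $z_0$ is a corner.
\end{lemma}

\begin{proof}
If all $g_j(z_0)>0$, the half-plane model applies with $s=x$, $t=1+\im(z-z_0)$. Otherwise keep only those $g_j$ which vanish at $z_0$. Normalize them so that $g_j=n_j\cdot w+k_j|w|^2$, where $w=z-z_0$ and $|n_j|=1$. If $n_i=n_j$, we discard the larger of the two functions. If $n_i=-n_j$, then $k_i+k_j>0$. This is clear for two holes, and for a hole and the unit circle it follows from $R_j<1+|\lambda_j|$. We renumber the functions as convenient and consider the cone $\Gamma=\bigcap\{w\colon n_j\cdot w\ge0\}$.

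If $\Gamma$ is a half-plane, one function remains, and we take it for $t$.

If $\Gamma$ is a sector with sides orthogonal to $n_1$ and $n_2$, every other $g_j$ equals $e_1g_1+e_2g_2$ with $e_1,e_2>0$ near $z_0$. The coordinates $s=g_1+g_2$, $t=g_1$ give the wedge.

If $\Gamma$ is a line, two functions remain, and $g_1+g_2=k|w|^2$ with $k>0$. Let $t=g_1$, and let $\xi$ be the component of $w$ along $\Gamma$. By the implicit function theorem, $g_2=e\cdot(\psi(\xi)-t)$, where $e>0$ and $\psi(\xi)=k\xi^2+O(\xi^3)$. With $s=\xi\sqrt{\psi(\xi)/\xi^2}$ we get $g_2=e\cdot(s^2-t)$, which is the cusp.

If $\Gamma$ is a ray, we have such a pair $g_1,g_2$ and at least one more function. For the right choice of the sign of $s$, each further function equals $e_js+b_jt$ with $e_j>0$. On the cusp it has the sign of $s$ near $z_0$. Moreover, for a large constant $L$,
$$
(e_3+Ls)s=g_3+(L-b_3)t+L(s^2-t).
$$
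This gives the half-cusp.

If $\Gamma=\{0\}$, then $\sum\alpha_jn_j=0$ for some $\alpha_j>0$. Take two functions with independent gradients as coordinates, $s=g_1$ and $t=g_2$. Then $\sum\alpha_jg_j=b_1g_1+b_2g_2$ with $b_1(z_0)=b_2(z_0)=0$. Thus $\sum e_jg_j=0$ near $z_0$ with all $e_j>0$, and we get the point model.

The point $z_0$ is a corner exactly in the second and fourth cases.
\end{proof}

\begin{lemma}\label{L:transfer}
Let $K$ be compact. Assume that a system $g_j$ has a model at every point of $K\cap\Sigma$, and that Proposition \ref{P:model} holds for these models with an error at most $\omega(\delta)$, where $\omega(\delta)\ge\delta$. Let $\|X\|,\|Y\|\le B$, $\|[X,Y]\|\le\delta\le1$ and $\op{g_j}\ge-\delta$. If $\supp f\subset K$ and $f\ge0$ on $\Sigma$, then $\op f\ge-C\omega(\delta)$, where $C$ depends only on $B$, $K$ and the $g_j$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to estimate $\op{\theta^2f}$ for a fixed $\theta$ supported close to a point $z_0\in K$. If $g_j(z_0)<0$, then $-\theta^2=u^2g_j$ with a smooth $u$. Hence $\op\theta^2\le C\delta$ by \eqref{module} and \eqref{mult}, and $\op{\theta^2f}=\op\theta\op f\op\theta+O(\delta)=O(\delta)$.

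Let $z_0\in\Sigma$. Take a cutoff $\zeta\ge0$ supported in the coordinate neighbourhood and equal to $1$ on $\supp\theta$. Put $\Psi=(\zeta^2s,\zeta^{2d}t)$ and define $X',Y'$ as in Lemma \ref{L:calc}. For each generator, $\gamma\circ\Psi$ is $\gamma(s,t)$ times $\zeta^2$ or $\zeta^4$, so it is a sum of terms $u^2g_j$ and $u^2$. By \eqref{module} and \eqref{chain}, $\op\gamma'\ge-C\delta$.

Let $F$ be the function $\zeta f$ written in the coordinates $(s,t)$ and extended by zero. It is non-negative on the model set, so $\op{F\circ\Psi}=\op F'+O(\delta)\ge-C\omega(\delta)$. Since $\theta^2f=\theta^2\,(F\circ\Psi)$, the result follows from \eqref{module}.
\end{proof}

Once Proposition \ref{P:model} is established, Theorem \ref{G} follows from Lemmas \ref{L:geom} and \ref{L:transfer}. Indeed, $\op{g_0}\ge0$ gives $\|X\|,\|Y\|\le1$, and we apply them to $f-\min_Sf$ multiplied by a cutoff, with $K=[-2,2]^2$.

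\subsection{The half-plane}\label{s:half}
The following lemma is the local step of the argument of Fefferman and Phong \cite{FP}.

\begin{lemma}\label{L:FP}
Let $\Phi(x,t)\ge0$ be controlled on the unit disk, and let $\sum_{|\alpha|\le3}|\partial^\alpha\Phi(0)|^2\ge2^{-8}$. Then $\Phi=u^2+v$ on a disk of fixed radius about $0$, where $u,v$ are controlled and $v\ge0$ depends on only one of the variables.
\end{lemma}

\begin{proof}
We have $\max(\Phi(0),\Phi_{xx}(0),\Phi_{tt}(0))\ge c_1>0$. Otherwise, by compactness, there would be a non-negative $C^3$ function with a non-zero $3$-jet at $0$ for which these three numbers are non-positive. But its value, gradient, Hessian and cubic form at $0$ would then all vanish.

Let $c_2>0$ be small. If $\Phi(0)\ge c_2$, take $u=\sqrt\Phi$ and $v=0$. If not, we may assume that $\Phi_{xx}\ge c_1/2$ on a fixed square about $0$. Non-negativity gives $|\Phi_x(0)|\le C\sqrt{c_2}$. So, for small $|t|$, the function $\Phi(\cdot,t)$ has a critical point $\xi(t)$ in that square, and $\xi$ is controlled. Put
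\begin{equation}\label{morse}
v=\Phi(\xi(t),t),\qquad u=(x-\xi)\Big(\int_0^1(1-s)\Phi_{xx}(\xi+s(x-\xi),t)\,ds\Big)^{1/2}.
\end{equation}
Then $\Phi=u^2+v$ by Taylor's formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:model} for the half-plane]
After a shift of $Y$ by $\delta$ (see \eqref{lip}) and a dilation, we may assume that $Y\ge0$, $\|X\|,\|Y\|\le1$ and $\supp f\subset[-2,2]^2$. For small $\er>0$ put
$$
F(x,t)=f(x,t^2)+\er,\qquad J_k=\sum_{|\alpha|\le3}4^{k(4-|\alpha|)}|\partial^\alpha F|^2,\quad k\ge0.
$$
Then $F\ge\er$ on $\R^2$ and $4J_k\le J_{k+1}\le2^8J_k$. Multiplying $f$ by a small constant, we arrange that $J_0\le1$.

{\it Step 1: decomposition.} Fix a non-decreasing function $\vartheta$ equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. Put $\tau_k=\cos\vartheta(J_k)\sin\vartheta(J_{k+1})$. These functions are even in $t$, and only finitely many are non-zero. Also $\tau_k^2=\cos^2\vartheta(J_k)-\cos^2\vartheta(J_{k+1})$, so $\sum\tau_k^2=1$.

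Let $\rho=2^{-k}$. On $\supp\tau_k$ we have $2^{-8}\le J_k\le2$. The derivatives of $F$ of order at least $4$ are bounded. Hence Lemma \ref{L:FP} applies to $w\mapsto\rho^{-4}F(w_0+\rho w)$ for every $w_0\in\supp\tau_k$. Introduce the variables $(x',t')=L(x,t)/\rho$ with a large constant $L$. In these variables $\tau_k$ is controlled, and
\begin{equation}\label{cell}
\rho^{-4}F=u^2+v
\end{equation}
on every square of side $4$ that meets $\supp\tau_k$, with $u,v$ as in Lemma \ref{L:FP}.

Fix an even real $\chi\in C_0^\infty(-\frac34,\frac34)$ with $\sum_j\chi(t-j)^2=1$; then $\int\chi^2=1$. Fix also a cutoff $\zeta(x,y)$ equal to $1$ near $[-1,1]^2$. Put $\psi_{kj}=\zeta(x,t^2)\tau_k\,\chi(t'-j)$. For $y=t^2$ and $t\ge0$,
\begin{equation}\label{decomp}
\zeta^2(f+\er)=\sum_{k\ge0}\ \sum_{0\le j\le C2^k}\psi_{kj}^2F .
\end{equation}
Fix $k$ and $j$, and let $y'=(t'^2-j^2)/(j+1)$. The variables $x'$ and $y'$ are affine functions of $x$ and $y$ respectively, and the corresponding operators satisfy
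$$
\|[X',Y']\|\le h:=\frac{L^3\delta}{(j+1)\rho^3}.
$$
If $j\ge1$, then $t'$ is a controlled function of $y'$ for $|t'-j|\le\frac78$. If $j=0$, a controlled function which is even in $t'$ is a controlled function of $(x',y')$ for $y'\ge0$, because $\partial_{y'}w=\frac12\int_0^1w_{t't'}(x',st')\,ds$ (cf.\ \cite{W}). We extend such functions to $y'<0$ by \cite{Se}; the choice of extension does not affect the operators, since $Y'\ge0$. In both cases $\psi_{kj}^2F=\rho^4G(x',y')$ for $y\ge0$, where $G$ is controlled and supported in $|y'|\le3$. We claim that
\begin{equation}\label{row}
\op G'\ge-Ch .
\end{equation}

{\it Step 2: one cell.} Let $\chi_1\in C_0^\infty(-1,1)$ equal $1$ on $\supp\chi$. For $s\in\R$ put $G_s=\chi_1(x'-s)^2G$ and $\psi=\chi_1(x'-s)\psi_{kj}$. If $j\ge1$, then \eqref{cell} gives $G_s=(\psi u)^2+\psi^2v$. If $j=0$, write $u=u_0+t'u_1$ with $u_0,u_1$ even in $t'$, and let $v_0$ be the even part of $v$. Taking even parts in \eqref{cell}, we get
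$$
G_s=(\psi u_0)^2+(\psi u_1)^2y'+\psi^2v_0\qquad(y'\ge0).
$$
Every term has the form $w^2q$. Here $w$ is controlled with support of bounded size, and $q$, after a cutoff, is a controlled function of one variable which is non-negative on the spectrum of the corresponding operator. Put $W=w(X',Y')$. By the first case of Lemma \ref{L:calc}, $\op{w^2q}'$ differs by $O(h)$ from $W^*q(X')W$ or $Wq(Y')W^*$. Hence $\op{G_s}'\ge-Ch$.

{\it Step 3: summation.} Put $T=\op G'$ and $P_s=\chi(X'-s)$. Then $P_sTP_s=P_s\op{G_s}'P_s\ge-ChP_s^2$, so $\int P_sTP_s\,ds\ge-Ch$. By Plancherel's theorem (a similar averaging is used in \cite[Section 2]{KS}),
$$
\int P_sTP_s\,ds=2\pi\int|\hat\chi(\xi)|^2e^{i\xi X'}Te^{-i\xi X'}d\xi=T+O(\|[X',T]\|).
$$
Since $\sup_{x'}|\tilde G(x',\eta)|\le C(1+|\eta|)^{-3}$, formula \eqref{calc} gives $\|[X',T]\|\le Ch$. This proves \eqref{row}. By \eqref{decomp},
$$
\op f+\er\ge-C\delta\sum_{k\ge0}\ \sum_{0\le j\le C2^k}\frac{2^{-k}}{j+1}\ge-C'\delta ,
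$$
and we let $\er\to0$.
\end{proof}

From now on Lemma \ref{L:transfer} may be used, with $\omega(\delta)=\delta$, for the system $y$, $x^d-y$ and any compact $K\subset\{x\ne0\}$. We refer to this as {\it the regular case}.

\subsection{The wedge and the half-cusp}
The two lemmas of this subsection also cover the cusp. After shifts by $O(\delta)$, a dilation $(X,Y)\mapsto(cX,c^dY)$ and a change of $\delta$ by a constant factor, we may assume that
\begin{equation}\label{norml}
\|X\|\le1,\qquad\|[X,Y]\|\le\delta\le1,\qquad0\le Y\le X^d+\delta,
\end{equation}
and that $X\ge0$ for the wedge and the half-cusp. For an interval $I$, let $X_I,Y_I$ be the compressions of $X,Y$ to the spectral subspace of $X$ corresponding to $I$. They again satisfy \eqref{norml}.

\begin{lemma}\label{L:compress}
Let $V=\chi(X)$, where $\chi$ is real and vanishes outside $I$. Then
$$
\|V(f(X,Y)-f(X_I,Y_I))V\|\le C\|[V,Y]\|^2 .
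$$
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection, $Y_0=PYP+P^\perp YP^\perp$, $W=Y-Y_0$ and $\er=\|[V,Y]\|$. We have $WV=P^\perp[Y,V]$ and $[Y_0,V]=P[Y,V]P$. Hence $\|We^{isY_0}V\|\le C\er(1+|s|)$. Apply Duhamel's formula twice. The term linear in $W$ disappears because $PWP=0$, and
$$
V(e^{i\eta Y}-e^{i\eta Y_0})V=-\int_0^\eta\!\!\int_0^{\eta-s}Ve^{isY_0}We^{i(\eta-s-s')Y}We^{is'Y_0}V\,ds'ds .
$$
This is $O(\er^2(1+|\eta|)^4)$. It remains to cut off $f$ and use \eqref{calc}.
\end{proof}

Put $r_0=\max(\sqrt\delta,|f_y(0)|/100)\le1$.

\begin{lemma}\label{L:scale}
Let $r_0\le r\le2$ and $V=\chi(X/r)$ with a real $\chi\in C_0^\infty(\R)$. The following holds with $C$ depending only on $\chi$.

{\rm(i)} $\|[V,\op f]\|\le C\delta$.

{\rm(ii)} If $\supp\chi\subset\pm[\frac12,2]$, or if $r=r_0$ and $\supp\chi\subset[-2,2]$, then $V\op fV\ge-C\delta$.
\end{lemma}

\begin{proof}
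(i) Let $\Lambda=(X^2+r^2)^{1/2}$. Then $0\le Y\le2\Lambda$, and $\|[\Lambda^{-1/2},Y]\|\le C\delta r^{-3/2}$ by \eqref{comm} applied to $X/r$. Therefore
\begin{equation}\label{dom}
\|\Lambda^{-1}Y\|\le\|\Lambda^{-1/2}Y\Lambda^{-1/2}\|+\|\Lambda^{-1/2}[\Lambda^{-1/2},Y]\|\le2+C\delta r^{-2}\le C'.
\end{equation}
Suppose that $\|[X,Z]\|\le C\delta$. By \eqref{comm}, $r[V,Z]$ and $X[V,Z]=[XV,Z]-[X,Z]V$ are $O(\delta)$. Hence so is $\Lambda[V,Z]$ and, by \eqref{dom}, so is $Y[V,Z]$. By taking adjoints, the same is true of $[V,Z]Y$. Now write $f=f(x,0)+f_y(0)y+xf_1(x,y)+y^2f_2(y)$. In the identity
$$
[V,f(X,Y)]=f_y(0)[V,Y]+X[V,f_1(X,Y)]+[V,Y]Yf_2(Y)+Y[V,Yf_2(Y)]
$$
all four terms are $O(\delta)$, since $|f_y(0)|\le100r$.

(ii) By symmetry we may disregard the minus sign. Let $I=[r/2,2r]$ in the first case and $I=[-2r,2r]$ in the second. Put
$$
X'=X_I/r,\quad Y'=Y_I/r^d,\quad h=\delta/r^{d+1},\quad F(x,y)=r^{-d-1}f(rx,r^dy).
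$$
Then $\|[X',Y']\|\le h$, $0\le Y'\le X'^d+\min(1,2h)$, and $F\ge0$ on the model set. The error in Lemma \ref{L:compress} is $O(\delta^2/r^2)=O(\delta)$, so it suffices to prove that
\begin{equation}\label{goal}
\op F'\ge-Ch.
\end{equation}
The functions $F_y=r^{-1}f_y(rx,r^dy)$ and $F_{xxx}$ are controlled on bounded sets. In particular, $\op F'\ge F(X',0)-C\ge-C$. We may thus assume that $h<1$, which excludes $r=\sqrt\delta$.

Consider the second case. Now $|f_y(0)|=100r$, so $|F_y|\ge1$ on $[-10,10]^2$. According to the sign of $F_y$, we have
\begin{equation}\label{monot}
F=F(x,0)+u^2y\qquad\text{or}\qquad F=F(x,x^d)+u^2(x^d-y)
\end{equation}
with a controlled $u$. The first summand is a function of $x$ which is non-negative on $\sigma(X')$. So \eqref{goal} follows from \eqref{module}.

Consider the first case, where $\sigma(X')\subset[\frac12,2]$. We work on $[\frac14,4]\times[-6,6]$. Write $F=Q(x)+G$, where $Q$ is the quadratic Taylor polynomial of $F(x,0)$ at $0$. Then $G$ is controlled on bounded sets, while $Q$ may be large. Let $C_1$ be an upper bound for $\|\op G'\|$ and for $|G(x,0)|$ on $[\frac14,4]$. Then $Q\ge-C_1$ on $[\frac14,4]$. If $Q\ge C_1$ on $[\frac12,2]$, then $\op F'\ge0$. Otherwise $|Q(x_1)|\le C_1$ for some $x_1\in[\frac12,2]$, and
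$$
Q=Q(x_1)+\beta(x-x_1)+A(x-x_1)^2,\qquad|\beta|s\le2C_1+As^2\quad(0<s\le\tfrac14).
$$
Let $A_0$ be a large constant. If $A\le A_0$, then $A$ and $\beta$ are bounded, $F$ is controlled, and \eqref{goal} is the regular case.

Let $A>A_0$. Taking $s=A^{-1/2}$, we get $|\beta|\le(2C_1+1)\sqrt A$. After moving a bounded constant into $G$, we have $Q=A(x-x_0)^2$ with $x_0\in[\frac13,3]$. Put $t=y/x^d$ and apply \eqref{morse} to
$$
\Phi=(x-x_0)^2+\lambda G(x,x^dt),\qquad|\lambda|\le1/A_0 .
$$
The two resulting functions are controlled as functions of $(x,t,\lambda)$, and at $\lambda=0$ they equal $x-x_0$ and $0$. So they can be written as $x-x_0+\lambda u$ and $\lambda v$ with controlled $u,v$. For $\lambda=1/A$ we obtain
$$
F=A(x-x_0+u/A)^2+v(y/x^d).
$$
For $0\le t\le1$ the number $v(t)$ is a value of $F$ on the model set, hence non-negative. So $\op{v(y/x^d)}'\ge-Ch$ by the regular case. Finally, regard $u$ as a function of $(x,y)$ and put $U=u(X',Y')$, $Z=A^{1/2}(X'-x_0)+A^{-1/2}U$. Then
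$$
\op{A(x-x_0+u/A)^2}'=Z^*Z+A^{-1}\left(\op{u^2}'-U^*U\right)\ge-Ch.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:model} for the wedge and the half-cusp]
Let $T=\op f$ and $r_k=2^kr_0$, and let $n$ be the least integer with $r_n>1$. Then $n\le1+\frac12\log_2(1/\delta)$. With $\vartheta$ as in Subsection \ref{s:half}, put
$$
W_k=\cos\vartheta(|X|/r_k),\qquad V_0=W_0,\qquad V_k=\sin\vartheta(2X/r_k)\,W_k\quad(1\le k\le n).
$$
Since $0\le X\le1$, we have $\sum V_k^2=1$. Let $E_0$ and $E_k$, $k\ge1$, be the spectral projections of $X$ for $[0,r_0)$ and $[r_{k-1},r_k)$. Then $V_k=V_k(E_k+E_{k+1})$, and Lemma \ref{L:scale}(ii) gives
$$
\sum V_kTV_k\ge-C\delta\sum(E_k+E_{k+1})\ge-2C\delta .
$$

It remains to estimate the self-adjoint operator $D=T-\sum V_kTV_k=\sum V_k[V_k,T]$. By Lemma \ref{L:scale}(i), $\|E_kD\|\le C\delta$ for every $k$. Write $E_{\le k}$ and $E_{>k}$ for the corresponding sums of projections. Then
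$$
E_{>k+1}DE_{\le k}=E_{>k+1}TE_{\le k}=E_{>k+1}[T,W_k]E_{\le k}=O(\delta),
$$
and so $\|E_{>k}DE_{\le k}\|\le C\delta$ for every $k$. Take a diagonal block of $D$ corresponding to an interval of indices, and split the interval into halves. The norm of the block is at most $C\delta$ plus the larger of the norms of the two new diagonal blocks. After $\lceil\log_2(n+1)\rceil$ steps we reach the blocks $E_kDE_k$. Therefore $\|D\|\le C\delta\log(n+2)\le C'\delta\log\log(16/\delta)$.
\end{proof}

\subsection{The cusp}\label{s:cusp}
Here the symmetry of the model set makes the errors at different scales summable. We keep the assumptions \eqref{norml} with $d=2$, and put $\Omega=[-2,2]\times[-4,4]$.

\begin{lemma}\label{L:three}
Let $f\ge0$ on the cusp and $\beta>0$. Assume that one of the following holds on $\Omega$:
$$
{\rm(a)}\ f\ge\beta;\qquad{\rm(b)}\ |f_y|\ge\beta;\qquad{\rm(c)}\ f_{xx}\ge32\beta\ \text{ and }\ |f_y|\le\beta .
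$$
Then $\op f\ge-C\delta$, where $C$ depends only on a lower bound for $\beta$.
\end{lemma}

\begin{proof}
In case (a), $f$ is the square of a controlled function. In case (b) we use \eqref{monot}. In case (c) put $\varphi(x)=f(x,0)$. Then $f=\varphi+ye$ with $|e|\le\beta$, so
$$
f=\varphi(x)-2\beta x^2+2\beta(x^2-y)+(2\beta+e)y .
$$
By \eqref{module},
\begin{equation}\label{outer}
\op f\ge\varphi(X)-2\beta X^2-C\delta .
\end{equation}
Let $\alpha$ be the minimum point of $\varphi$ on $[-1,1]$. On this interval $\varphi(x)\ge16\beta(x-\alpha)^2$. Hence $\varphi(x)\ge2\beta x^2$ unless $x$ lies between $\frac23\alpha$ and $\frac53\alpha$.

Put $r=\max(|\alpha|,r_0)$. Choose $\chi$ as in Lemma \ref{L:scale}(ii) so that $0\le\chi\le1$, the function $\sqrt{1-\chi^2}$ is smooth, and $\chi(x/r)=1$ between $\frac23\alpha$ and $\frac53\alpha$. Three fixed functions suffice, one for each of the cases $\alpha\ge r_0$, $\alpha\le-r_0$ and $|\alpha|<r_0$. Let $V=\chi(X/r)$ and $W=\sqrt{1-V^2}$. Lemma \ref{L:scale}(i), applied to $V$ and $1-W$, gives
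$$
\op f=V\op fV+W\op fW+O(\delta).
$$
The first term is at least $-C\delta$ by Lemma \ref{L:scale}(ii), and the second by \eqref{outer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:model} for the cusp]
Adding an arbitrarily small constant, we may assume that $f(0)>0$. Put
$$
\sigma=\max\left(f(0)^{1/4},|f_{xx}(0)|^{1/2},|f_y(0)|^{1/2}\right),\qquad f^r(x,y)=r^{-4}f(rx,r^2y).
$$
For $\sigma\le r\le1$ the functions $f^r$ are controlled on bounded sets. To see this, write
$$
f=(c_0+c_1x^2+c_2y)+(c_3x+c_4x^3+c_5xy)+(x^4f_1+x^2yf_2+y^2f_3)
$$
with controlled $f_i$. After rescaling, the third group is controlled because $r\le1$, and the first because $r\ge\sigma$. Since $f^r\ge0$ on the cusp, the rescaled second group is bounded below on $\{|x|\le1,\ 0\le y\le x^2\}$. It is odd in $x$, so it is also bounded above there. Its coefficients are therefore bounded.

The function $g=f^\sigma$ satisfies $\max(g(0),|g_{xx}(0)|,|g_y(0)|)=1$. If $g_{xx}(0)=-1$, the inequality $g(x,0)+g(-x,0)\ge0$ forces $g(0)\ge c>0$. So at least one of three possibilities occurs: $g(0)\ge c$; or $|g_y(0)|\ge\frac1{200}$; or $g_{xx}(0)=1$ and $|g_y(0)|<\frac1{200}$. Let $\eta$ be a small absolute constant, and choose $n$ with $\eta\sigma/2<2^{-n}\le\eta\sigma$. Fix a cutoff $\zeta\ge0$ equal to $1$ on $\Omega$, and put $F_k=\zeta f^{2^{-k}}$. The functions $F_0,\dots,F_n$ are uniformly controlled and non-negative on the cusp. Moreover, $F_n$ satisfies one of the conditions (a)--(c), with $\beta$ bounded below by an absolute constant.

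Let $I=[-\frac12,\frac12]$, $(X_0,Y_0)=(X,Y)$ and $(X_{k+1},Y_{k+1})=(2(X_k)_I,4(Y_k)_I)$. Put $\delta_k=8^k\delta$, and let $l$ be the largest $k\le n$ with $\delta_k\le1$. For $k\le l$ the pair $X_k,Y_k$ satisfies \eqref{norml} with $\delta_k$. Let $\er_k$ be the norm of the negative part of $T_k=\re F_k(X_k,Y_k)$. Then $\er_l\le C\delta_l$: if $l=n$ this is Lemma \ref{L:three}, and otherwise $\delta_l>\frac18$.

Let $k<l$. Fix $\chi\in C_0^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $V=\chi(X_k)$. By \eqref{mult},
$$
T_k=VT_kV+\re\left((1-\chi(x)^2)F_k\right)(X_k,Y_k)+O(\delta_k).
$$
The middle term is at least $-C\delta_k$ by the regular case. Since $F_k(x/2,y/4)=F_{k+1}(x,y)/16$ on $\Omega$, Lemma \ref{L:compress} gives $VT_kV=\frac1{16}VT_{k+1}V+O(\delta_k^2)$. Thus $\er_k\le\er_{k+1}/16+C8^k\delta$, and $\er_0\le C\delta\sum_{k\ge0}2^{-k}$.
\end{proof}

This completes the proofs of Proposition \ref{P:model} and Theorem \ref{G}.

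\subsection{Optimality}
\begin{lemma}\label{L:example}
For every small $\delta$ there are Hermitian matrices $X,Y$ such that
$$
\|[X,Y]\|\le\pi\delta,\qquad\delta^{1/4}\le X\le\delta^{1/8},\qquad\delta^{7/8}\le Y\le5\delta^{3/4},
$$
and $XY+YX$ has an eigenvalue not exceeding $-\delta\log\log(1/\delta)$.
\end{lemma}

\begin{proof}
Let $n=\lfloor\frac18\log_4(1/\delta)\rfloor$ and $x_j=4^{-j}\delta^{1/8}$ for $1\le j\le n$. Put
$$
X=\operatorname{diag}(x_j),\qquad Y_{jj}=\frac{3\delta}{x_j},\qquad Y_{jk}=-\frac{\delta}{|j-k|\,|x_j-x_k|}\quad(j\ne k).
$$
The commutator has zero diagonal and off-diagonal entries $\delta/(j-k)$. Its norm is at most $\pi\delta$ by Hilbert's inequality. The matrix $X^{1/2}YX^{1/2}$ has diagonal entries $3\delta$, and the absolute values of the other entries in each row sum to at most
$$
2\delta\sum_{l\ge1}\frac1{l(2^l-2^{-l})}\le\frac{8\log2}3\,\delta<2\delta .
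$$
Hence $\delta X^{-1}\le Y\le5\delta X^{-1}$. Finally, $XY+YX$ has diagonal entries $6\delta$ and off-diagonal entries at most $-\delta/|j-k|$. Its quadratic form at the vector $n^{-1/2}(1,\dots,1)$ is at most
$$
6\delta-\frac{2\delta}n\sum_{l=1}^{n-1}\frac{n-l}l\le(8-2\log n)\delta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It suffices to find a real-valued polynomial $q$ with $\min_Sq=0$ and matrices $a$ for which $q(a,a^*)$ has an eigenvalue at most $-c\,\omega_S(\delta)$. Then we take $p=1-\eta q$ with a small $\eta>0$.

Suppose that $S$ has no corners. Take a point $z_0$ at which all $g_j$ are positive, and put
$$
q=(\re(z-z_0))^2,\qquad a=z_0+\sqrt\delta\begin{pmatrix}1/2&1\\0&1/2\end{pmatrix}.
$$
For small $\delta$ the conditions \eqref{h1} and \eqref{h2} hold. The matrix $q(a,a^*)=\frac\delta4\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$ has the eigenvalue $(2-\sqrt5)\delta/4$.

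Now let $z_0$ be a corner. By the proof of Lemma \ref{L:geom}, there are $i,k$ such that $s=g_k$ and $t=g_i$ are coordinates centred at $z_0$, and a short arc $\{t=0,\ 0\le s\le s_0\}$ lies in $S$. Let $\Psi=(\psi_1,\psi_2)$ be a smooth map of $\R^2$ which inverts these coordinates near $0$. With $X,Y$ from Lemma \ref{L:example}, put
$$
a=\op{\psi_1}+i\op{\psi_2},\qquad q=g_ig_k .
$$
By \eqref{chain}, $\|[a,a^*]\|\le C\delta$, and $P(a,a^*)=\op{P\circ\Psi}+O(\delta)$ for every fixed real-valued polynomial $P$. In particular, for small $\delta$,
$$
q(a,a^*)=\tfrac12(XY+YX)+O(\delta),\qquad g_i(a,a^*)=Y+O(\delta)\ge0 .
$$

Let $j\ne i$. On the circle $\{g_i=0\}$ the function $g_j$ coincides with a non-zero affine function, so its zeros there have order at most two. Being non-negative on our arc, it satisfies $(g_j\circ\Psi)(s,0)\ge cs^2$ for small $s>0$. By \eqref{lip},
$$
g_j(a,a^*)\ge cX^2-C\|Y\|-C\delta\ge c\delta^{1/2}-C'\delta^{3/4}\ge0 .
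$$
For matrices, the inequalities $g_j(a,a^*)\ge0$, $j=0,\dots,m-1$, mean exactly that $\|a\|\le1$ and that \eqref{h2} holds. By Lemma \ref{L:example}, $q(a,a^*)$ has an eigenvalue at most $-\frac13\delta\log\log(1/\delta)$ for small $\delta$. Replacing $\delta$ by $\delta/C$ in the construction, we obtain \eqref{h1} as well.
\end{proof}

\end{document}
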